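\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\ov}[1]{\overline{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\lk}{lk}

\title{Zariski pairs at every level of the higher-order Alexander degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Leidy and Maxim attached to an affine plane curve a sequence $\delta_0,\delta_1,\ldots$ of non-commutative analogues of the degree of the Alexander polynomial. They asked for Zariski pairs which are distinguished by some $\delta_k$ and by no earlier term. We construct such pairs for every $k\geq 1$. For $k=1$ the curves are transversal to the line at infinity. For $k\geq 2$ they are not, and they belong to arbitrarily large families of curves with a single combinatorial type, in which the sequence is constant and positive up to a prescribed level and zero from then on. That level is the derived length of the monodromy group of a rational function.
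\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $C\subset\C^2$ be a reduced algebraic curve, let $G=\pi_1(\C^2\setminus C)$, and let $\lk\colon G\to\Z$ be the total linking number, which sends every positively oriented meridian to $1$. The rational derived series of $G$ is given by
\[
G_r^{(0)}=G,\qquad G_r^{(n+1)}=\ker\left(G_r^{(n)}\to H_1(G_r^{(n)};\Q)\right).
\]
Put $\Gamma_n=G/G_r^{(n+1)}$ and $\ov\Gamma_n=\ker(\lk)/G_r^{(n+1)}$. The ring $\Z\ov\Gamma_n$ is an Ore domain, so its modules have a rank, and the \emph{$n$-th order degree} of $C$ is
\[
\delta_n(C)=\rank_{\Z\ov\Gamma_n}H_1(G_r^{(n+1)};\Z).
\]

These invariants were introduced by Leidy and Maxim \cite{LM}, following work of Cochran on knots \cite{Cochran} and of Harvey on $3$-manifolds \cite{Harvey}. We collect some known facts about them.

\begin{thm}[\cite{LM}]\label{thm:known}
Let $C\subset\C^2$ be a reduced curve.
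\begin{enumerate}
\item If $C$ is irreducible, then $\delta_0(C)$ is the degree of its Alexander polynomial.
\item If $C$ is transversal to the line at infinity, then $\delta_n(C)\leq \deg C\,(\deg C-2)$ for all $n$, provided that $\deg C\geq 2$.
\item If $C$ is reducible and is defined by a weighted homogeneous polynomial with Milnor number $\mu$, then $\delta_n(C)=\mu-1$ for all $n$.
\end{enumerate}
\end{thm}

Friedl, Leidy and Maxim \cite{FLM} related the $\delta_n$ to $L^2$-Betti numbers. Elduque and Maxim \cite{EM} studied them for curves with arbitrary behavior at infinity.

An invariant of plane curves is usually tested on \emph{Zariski pairs}, that is, on curves with the same combinatorial type which are embedded differently in the plane. The classical example consists of two sextics with six cusps, which lie on a conic in only one of the two cases \cite{Zariski}. The higher-order degrees distinguish these sextics \cite{LM}, but $\delta_0$ already does. Leidy and Maxim posed the problem of finding Zariski pairs which are distinguished by some $\delta_k$, but not by any $\delta_n$ with $n<k$ (see \cite{LM,LMsurvey}). We do not know of an example in the literature with $k\geq1$.

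The difficulty is that the two fundamental groups have to look alike for $k$ steps of the derived series and then differ, while the singularities stay the same. Our main result achieves this for many values of $k$ at once.

\begin{thm}\label{thm:main}
Let $d\geq 3$. There exist curves $C_2,\ldots,C_d\subset\C^2$, each with $d+1$ irreducible components, with the following properties.
\begin{enumerate}
\item They have the same combinatorial type, including their singularities at infinity.
\item For $2\leq k\leq d$,
\[
\delta_n(C_k)=\begin{cases}(d+1)(2d-1)&\text{if }n<k,\\ 0&\text{if }n\geq k.\end{cases}
\]
\item For $k<k'$, the groups $\pi_1(\C^2\setminus C_k)$ and $\pi_1(\C^2\setminus C_{k'})$ are not isomorphic, but their quotients $\Gamma_{k-1}$ are.
\end{enumerate}
\end{thm}

The level $k=1$ needs a different and simpler construction.

\begin{thm}\label{thm:one}
There is a Zariski pair $(C,C')$ of curves of degree $18$, both transversal to the line at infinity, such that $\delta_0(C)=\delta_0(C')=3$, while $\delta_n(C)=0$ and $\delta_n(C')=3$ for all $n\geq 1$.
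\end{thm}

Together, the two theorems solve the problem at every level.

\begin{corollary}\label{cor:main}
For every $k\geq1$ there is a Zariski pair $(C,C')$ of affine plane curves such that $\delta_n(C)=\delta_n(C')$ for all $n<k$ and $\delta_k(C)\neq\delta_k(C')$.
\end{corollary}

\begin{remk}
The curves of Theorem~\ref{thm:main} are singular at infinity. They lie in the general setting of \cite{EM}, and not in the transversal setting of the finiteness results of \cite{LM}. We do not know whether Corollary~\ref{cor:main} holds for $k\geq 2$ if transversality is required.
\end{remk}

Section~\ref{s:background} fixes conventions and states the classical theorems that we use. In Section~\ref{s:drop} we compute the degrees of certain pullbacks of weighted homogeneous curves in terms of a finite dimensional representation. In Section~\ref{s:curve} we attach such a pullback to a rational function with a marked double pole, and we find the solvable part of that representation. Section~\ref{s:type} shows that the combinatorial type of the curve does not depend on which pole is marked. Theorems~\ref{thm:main} and~\ref{thm:one} are proved in Section~\ref{s:examples}.

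\section{Background}\label{s:background}

\subsection{Higher-order degrees}
The definition in Section~\ref{s:intro} makes sense for any finitely generated group $G$, with any epimorphism $\varphi\colon G\to\Z$ in place of $\lk$. We denote the result by $\delta_n(G,\varphi)$.

Every subgroup $\Lambda$ of $\Gamma_n$ is poly-(torsion-free abelian). Hence $\Z\Lambda$ is an Ore domain, and its skew field of fractions $\K(\Lambda)$ is flat over it \cite{Cochran,Harvey}. If $\Lambda\subset\Lambda'$, then $\K(\Lambda)\subset\K(\Lambda')$. By Shapiro's lemma,
\begin{equation}\label{eq:delta}
\delta_n(G,\varphi)=\dim_{\K(\ov\Gamma_n)}H_1\left(\ker\varphi;\K(\ov\Gamma_n)\right).
\end{equation}
The ordinary derived series of a group $H$ is written $H^{(n)}$, with $H^{(0)}=H$.

\subsection{Combinatorial types}
The \emph{combinatorial type} of a reduced curve in $\PP^2$ or $\PP^1\times\PP^1$ consists of the (bi)degrees of its components, the topological types of its singular points, and the assignment of each local branch to its component. Equivalently, it is the weighted dual graph of the minimal embedded resolution, with the strict transforms marked (see \cite{ACT}). The topological type of a germ is determined by the types of its branches and their pairwise intersection numbers.

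The combinatorial type of $C\subset\C^2$ is that of $\ov C\cup L_\infty\subset\PP^2$, with the line at infinity $L_\infty$ marked. Two affine curves $C,C'$ form a \emph{Zariski pair} if they have the same combinatorial type and $(\C^2,C)$ is not homeomorphic to $(\C^2,C')$.

\subsection{Fundamental groups and monodromy}

\begin{thm}\label{thm:tools}\leavevmode
\begin{enumerate}
\item\label{part:lef} \textup{(Zariski, Hamm--L\^e \cite{HL})} If $X$ is the complement of a hypersurface in $\C^3$ and $\Pi$ is a general affine plane, then $\pi_1(X\cap\Pi)\to\pi_1(X)$ is an isomorphism.
\item\label{part:nori} \textup{(Nori \cite[Lemma 1.5]{Nori})} Let $X\to Y$ be a morphism of smooth connected complex varieties with connected general fiber $F$. If every fiber contains a point at which the morphism is a submersion, then $\pi_1(F)\to\pi_1(X)\to\pi_1(Y)\to1$ is exact.
\item\label{part:deligne} \textup{(Deligne \cite[4.2]{Deligne})} The monodromy representation on the complex cohomology of a smooth projective family over a smooth connected variety is semisimple.
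\end{enumerate}
\end{thm}

\section{The degrees of a pullback drop at most once}\label{s:drop}

Let $\C^*$ act on $\C^2$ with positive weights. Let $h=h_1\cdots h_\ell$ be a reduced weighted homogeneous polynomial with $\ell\geq2$ irreducible factors, and let $\mu$ be its Milnor number. We consider a polynomial map $\Phi\colon\C^3\to\C^2$ such that
\begin{enumerate}
\item[(P1)] $\Phi$ is equivariant for some linear action of $\C^*$ on $\C^3$, with weights of any sign;
\item[(P2)] $\Phi$ is a submersion at some point of $\Phi^{-1}(0)$;
\item[(P3)] the general fiber $F$ of $\Phi$ is connected;
\item[(P4)] each polynomial $h_j\circ\Phi$ is irreducible.
\end{enumerate}
Put $Y=\C^2\setminus\{h=0\}$, $X=\Phi^{-1}(Y)$, $H=\pi_1(Y)$ and $G=\pi_1(X)$. Let
\[
N=\ker(G\to H),\qquad M=\Hom(N,\C).
\]

\begin{lemma}\label{lem:split}
We have $G=N\rtimes H$, and $N$ is the image of $\pi_1(F)$. In particular, $N$ is finitely generated and $M\subset H^1(F;\C)$. The conjugation action of $H$ on $M$ satisfies $M^H=0$.
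\end{lemma}

\begin{proof}
By (P2), $\Phi$ has a holomorphic section over a small ball centered at $0$. The weights on $\C^2$ are positive, so the intersection of this ball with $Y$ includes into $Y$ as a homotopy equivalence. This splits $G\to H$. Translating the section by $\C^*$, we see that every fiber contains a point where $\Phi$ is a submersion, so Theorem~\ref{thm:tools}\eqref{part:nori} applies. Lastly, $H^1(G;\C)=H^1(H;\C)\oplus M^H$, and both $H^1(G;\C)$ and $H^1(H;\C)$ have dimension $\ell$ by (P4).
\end{proof}

\begin{dfn}
The \emph{level} of $(\Phi,h)$ is the least $k$ such that $M^{H^{(k)}}\neq0$, or $\infty$ if there is no such $k$. It is at least $1$ by Lemma~\ref{lem:split}.
\end{dfn}

Let $C$ be the intersection of $\{h\circ\Phi=0\}$ with a general affine plane $\Pi\cong\C^2$. By Bertini's theorem it is reduced and has $\ell$ irreducible components. By Theorem~\ref{thm:tools}\eqref{part:lef}, $\pi_1(\Pi\setminus C)=G$, and $\lk$ is the homomorphism induced by $h\circ\Phi$.

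\begin{proposition}\label{prop:drop}
Let $k$ be the level of $(\Phi,h)$.
\begin{enumerate}
\item If $n<k$, then $\Gamma_n\cong H/H^{(n+1)}$ and $\delta_n(C)=\mu-1$.
\item If $n\geq k$, then $\delta_n(G,\varphi)=0$ for every epimorphism $\varphi\colon G\to\Z$.
\end{enumerate}
\end{proposition}

The second part adapts a familiar principle: an infinite finitely generated normal subgroup of infinite index forces the first $L^2$-Betti number to vanish (cf.\ \cite[Chapter 7]{Luck}).

\begin{proof}
The kernel $K_0$ of $h_*\colon H\to\Z$ is the fundamental group of the Milnor fiber of $h$, so it is free of rank $\mu$. Since $H_1(H;\Z)$ is torsion-free and $H^{(1)}\subset K_0$, the rational and the ordinary derived series of $H$ agree. For every $n$,
\begin{equation}\label{eq:H1}
H_1(N\rtimes H^{(n)};\Z)=H_1(N;\Z)_{H^{(n)}}\oplus H_1(H^{(n)};\Z).
\end{equation}
The first summand is a finitely generated abelian group of rank $\dim M^{H^{(n)}}$. By induction, $G_r^{(n)}=N\rtimes H^{(n)}$ for $n\leq k$. If $k$ is finite, it also follows that $N\not\subset G_r^{(k+1)}$.

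(1) For $n<k$ we get $\Gamma_n=H/H^{(n+1)}$ and $\ov\Gamma_n=K_0/H^{(n+1)}$. The last group maps onto $\Z^{\ell-1}$, so it is infinite. Therefore the first summand of \eqref{eq:H1}, taken with $n+1$ in place of $n$, is a $\Z\ov\Gamma_n$-submodule of rank $0$. Thus $\delta_n(C)=\dim H_1(K_0;\K(\ov\Gamma_n))$. This equals $\mu-1$, because $K_0$ is free of rank $\mu$ and $H_0(K_0;\K(\ov\Gamma_n))=0$.

(2) Since $M^H=0$, the map $\varphi$ vanishes on $N$. So $K=\ker\varphi$ is of the form $N\rtimes K'$ with $K'\subset H$. Write $\ov\Gamma_n=K/G_r^{(n+1)}$ and $\K=\K(\ov\Gamma_n)$. The image $\ov N$ of $N$ in $\ov\Gamma_n$ is not trivial, because $n\geq k$. Hence $H_0(N;\K)=0$.

As $\ell\geq2$, there is $t\in K'$ with nonzero class in $H_1(H;\Z)$. Let $K_1=N\rtimes\langle t\rangle$. Its image in $\ov\Gamma_n$ is $\Lambda=\ov N\rtimes\langle t\rangle$, with $t$ of infinite order. The Hochschild--Serre spectral sequence gives
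\[
H_1(K;\K)=H_1(N;\K)_{K'},\qquad H_1(K_1;\K)=H_1(N;\K)_{\langle t\rangle}.
\]
The first space is a quotient of the second, so by \eqref{eq:delta} it is enough to prove that $H_1(K_1;\K)=0$.

Let $N_0=\ker(N\to\ov N)=\ker(K_1\to\Lambda)$. The rank of $H_1(N_0;\Z)$ over $\Z\ov N$ is $\dim H_1(N;\K(\ov N))$, which is finite because $N$ is finitely generated. But $\Z\Lambda$ is free of infinite rank over $\Z\ov N$. So $H_1(N_0;\Z)$ contains no copy of $\Z\Lambda$, that is, it is a torsion $\Z\Lambda$-module. We conclude that $H_1(K_1;\K)=H_1(N_0;\Z)\otimes_{\Z\Lambda}\K=0$.
\end{proof}

\section{The curve of a rational function}\label{s:curve}

\subsection{The construction}

\begin{dfn}\label{dfn:admissible}
Let $\psi\colon\PP^1\to\PP^1$ be a rational function of degree $m$, with finite critical values $s_1,\ldots,s_\ell$, where $\ell\geq2$. We call $\psi$ \emph{admissible} if
\begin{enumerate}
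\item $m$ is even, and $\psi(\infty)$ is finite and is not a critical value;
\item every pole has order at most $2$, and $0$ is a double pole;
\item every point over $s_1$ or $s_2$ has ramification index $3$;
\item for $j\geq3$, the ramification indices over $s_j$ are at most $2$, and at least one equals $1$.
\end{enumerate}
\end{dfn}

Let $\psi=B/A$ be admissible, with $A,B\in\C[x]$ coprime. Then $\deg A=m$, and $A=x^2D$ with $D(0)\neq0$. Every unit of $\C[x]/(A)$ is a square, so there is a polynomial $e_1$ of degree less than $m$ with $e_1^2B\equiv1\pmod A$. Let $e_0=e_1+\kappa A$, where $\kappa\in\C^*$ is general. For $s\in\C$, define the polynomials
\[
B_s=B-sA,\qquad c_s=\frac{e_0^2B_s-1}{A}=c_0-se_0^2 .
\]

Let $(u,v,y)$ be coordinates on $\C^3$. We evaluate all polynomials in $x$ at $x=uv$, and we set
\begin{equation}\label{eq:pq}
e=e_0+v^2Dy,\qquad p=ue,\qquad q=u^2c_0+2e_0By+v^2DBy^2 .
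\end{equation}
Since $A=u^2v^2D$, we have $v^2Dq=e^2B-1$ and $v^2Dp^2=e^2A$. It follows that, for every $s$,
\begin{align}
v^2D\,(q-sp^2)&=e^2B_s-1,\label{eq:key}\\
q-sp^2&=u^2c_s+2e_0B_sy+v^2DB_sy^2.\label{eq:quad}
\end{align}
We take
\[
\Phi=(p,q)\colon\C^3\to\C^2,\qquad h=\prod_{j=1}^\ell(q-s_jp^2),
\]
where $p,q$ also denote the coordinates of the target. The polynomial $h$ has degree $2\ell$ for the weights $(1,2)$, so
\begin{equation}\label{eq:mu}
\mu-1=(2\ell-1)(\ell-1)-1=\ell(2\ell-3).
\end{equation}
We write $C(\psi)$ for a general plane section of $\{h\circ\Phi=0\}$.

\begin{lemma}\label{lem:fiber}
If $p_0\neq0$ and $s=q_0/p_0^2$, then $(x,e)$ maps $\Phi^{-1}(p_0,q_0)$ isomorphically onto
\[
F_s=\{(x,e)\in\C^2\mid e^2B_s(x)=1\}\setminus\{(a,-e_0(a))\mid A(a)=0\}.
\]
Moreover, $(\Phi,h)$ satisfies \textup{(P1)--(P4)}.
\end{lemma}

\begin{proof}
On the fiber, $e^2B_s=1$ by \eqref{eq:key}. Since $u\neq0$ there, $A(x)=0$ implies $v^2D=0$, and hence $e=e_0\neq0$. So the image lies in $F_s$. The inverse map is
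\[
u=\frac{p_0}{e},\qquad v=\frac{xe}{p_0},\qquad y=\frac{e-e_0}{v^2D}=\frac{q_0-u^2c_0}{B(e+e_0)} .
\]
The first expression for $y$ is regular where $A\neq0$, and the second is regular at the remaining points of $F_s$. For general $s$ the polynomial $B_s$ has simple roots, so $F_s$ is irreducible. This gives (P3).

The functions $x$ and $e$ are invariant under $(u,v,y)\mapsto(\lambda u,\lambda^{-1}v,\lambda^2y)$, while $p$ and $q$ have weights $1$ and $2$. This is (P1). The linear part of $\Phi$ at the origin is $(e_0(0)u,\,2e_0(0)B(0)y)$, which gives (P2).

The right side of \eqref{eq:quad} is quadratic in $y$. Its coefficients have no common factor, because $e_0\cdot e_0B_s-v^2D\cdot u^2c_s=1$, and its discriminant is $4B_s(uv)$. For $s=s_j$, the polynomial $B_s$ has a nonzero root of odd multiplicity, so this discriminant is not a square. This proves (P4).
\end{proof}

\subsection{The solvable part of the monodromy}
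Let $Y^\circ\subset Y$ be the complement of the curves $p=0$ and $q=\psi(\infty)p^2$. The map $(p,s)$, with $s=q/p^2$, identifies $Y^\circ$ with $\C^*\times(\C\setminus\{s_1,\ldots,s_\ell,\psi(\infty)\})$. By Lemma~\ref{lem:fiber}, $\Phi$ is the pullback of the family $F_s$ over $Y^\circ$.

Put $z=1/e$. The smooth compactification $\ov F_s$ of $F_s$ is the hyperelliptic curve $z^2=B_s(x)$. Its punctures are
\begin{itemize}
\item the $m$ branch points, which we identify with the set $\Omega=\psi^{-1}(s)$;
\item the two points over $x=\infty$;
\item one point over each root of $A$.
\end{itemize}
They stay distinct over $Y^\circ$, so $\Phi$ is a locally trivial fibration there.

Choose the base point $(p_0,q_0)\in Y^\circ$ with $q_0\neq0$ and $p_0$ very small. Write $F=F_s$ and $\Omega=\{x_1,\ldots,x_m\}$, where $x_1$ and $x_2$ are the two points close to $0$. The group $\pi_1(Y^\circ)$ acts on $\Omega$, and its image is the monodromy group $W$ of $\psi$. The meridians of the two removed curves act trivially, by conditions (1) and (2) of Definition~\ref{dfn:admissible}. So we get an epimorphism $H\to W$. Define the representation
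\[
V=\{f\colon\Omega\to\C\mid f(wx_1)+f(wx_2)=0\text{ for all }w\in W\}.
\]

\begin{thm}\label{thm:M}
For every $n\geq0$, we have $M^{H^{(n)}}\cong V^{W^{(n)}}$.
\end{thm}

\begin{proof}
Let $E=M^{H^{(n)}}$. It is a subrepresentation of $H^1(F;\C)$ on which $\pi_1(Y^\circ)$ acts through a solvable quotient of $H$. In Steps 1--3 we embed $E$ in $V$, and in Step 4 we embed $V$ in $M$. Both embeddings are $H$-equivariant, so the theorem follows by taking invariants.

\smallskip
\emph{Step 1: $E\cap H^1(\ov F;\C)=0$.}
The curves $\ov F_s$ form a smooth projective family over $\C\setminus\{s_1,\ldots,s_\ell\}$. Let $T_1,\ldots,T_\ell,T_\infty$ be local monodromies on $H^1(\ov F;\C)$ whose product is the identity.

For $j=1,2$, the singularities of $\ov F_{s_j}$ are ordinary cusps, so the eigenvalues of $T_j$ lie in $\{1,e^{\pm\pi i/3}\}$. For $j\geq3$ they are nodes, so $T_j$ is unipotent. Near $s=\infty$, the substitution $z=\sqrt s\,z'$ turns the family into $z'^2=B/s-A$, whose special fiber is nodal. The hyperelliptic involution acts by $-1$, so $-T_\infty$ is unipotent.

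The representation $E'=E\cap H^1(\ov F;\C)$ is semisimple by Theorem~\ref{thm:tools}\eqref{part:deligne}, and it has solvable image. The identity component of the Zariski closure of this image is therefore a torus, and the image contains no nontrivial unipotent element. So on $E'$ we have $T_j=1$ for $j\geq 3$, and $T_\infty^2=1$. The latter forces $T_\infty=-1$. Then $T_2=-T_1^{-1}$ has its eigenvalues in $\{-1,e^{\pm2\pi i/3}\}$, which is impossible unless $E'=0$.

\smallskip
\emph{Step 2: the residues of $E$ are supported on $\Omega$.}
Call the value of a class on a small positive loop around a puncture its residue. Taking residues is an equivariant map from $H^1(F;\C)$ to the permutation representation on the punctures, with kernel $H^1(\ov F;\C)$. It is injective on $E$ by Step 1. Hence $E$ has finite monodromy and is semisimple.

The punctures over the roots of $A$ are fixed by the monodromy. The two points over $x=\infty$ are exchanged by a meridian of $q=\psi(\infty)p^2$, because the coefficient of $x^m$ in $B_s$ is a nonzero multiple of $\psi(\infty)-s$. So the punctures outside $\Omega$ span a sum of trivial characters and one character that does not factor through $H$. Since $H$ acts on $E$ and $E^H=0$, none of these occurs in $E$. We obtain an embedding $E\hookrightarrow\C^\Omega$, and all other residues of classes in $E$ vanish.

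\smallskip
\emph{Step 3: the image of $E$ lies in $V$.}
Let $\Delta$ be a closed disc centered at $x=0$ which contains no root of $D$. For small $p_0$, the part of $\ov F$ over $\Delta$ is an annulus, containing the punctures $x_1$, $x_2$ and one puncture over $0$. On its two boundary circles,
\[
e^2=\frac{p_0^2}{p_0^2B-q_0A},\qquad v^2=\frac{x^2}{p_0^2B-q_0A},\qquad u=\frac xv,\qquad y=\frac{e-e_0}{v^2D}.
\]
As $p_0\to0$, these circles converge in $\C^3$ to the boundaries of the two discs
\[
x\in\Delta,\qquad v=\pm(-q_0D)^{-1/2},\qquad u=\frac xv,\qquad y=-\frac{e_0}{v^2D}.
\]
On these discs $e=0$, so $p=0$, and $q=q_0$ by \eqref{eq:key}. Hence the discs lie in $X$, and both circles are null-homotopic in $X$.

Every class in $M$ therefore vanishes on both circles, so its residues in the annulus add up to zero. By Step 2, the residue function $f$ of any class in $E$ satisfies $f(x_1)+f(x_2)=0$. Since $E$ is stable under the monodromy, $f\in V$.

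\smallskip
\emph{Step 4: $V$ embeds in $M$.}
Let $Y'\to Y$ be the finite unramified Galois cover with group $W$, and let $X'=X\times_YY'$. Note that $N\subset\pi_1(X')$. The points $x_i$ extend to rational functions on $Y'$. Put $\xi_i=1/x_i$. Since $B_s(0)=B(0)$, equation \eqref{eq:key} with $s=q/p^2$ gives
\begin{equation}\label{eq:product}
\prod_{i=1}^m(1-x\xi_i)=\frac{B_s(x)}{B(0)}=\frac1{B(0)e^2}\qquad\text{on }X'.
\end{equation}
For $f\in V$ with integer values, let $g_f=\prod_i(1-x\xi_i)^{f(x_i)}$. We claim that $g_f$ has no zeros or poles on $X'$.

Where $p\neq0$, the $\xi_i$ are roots of a monic polynomial with regular coefficients, so they are regular. Also $e\neq0$ there. By \eqref{eq:product}, each $1-x\xi_i$ is a unit on this open set.

Along a component of $\{p=0\}\subset Y'$, exactly two of the $x_i$ vanish. They form a $W$-translate of $\{x_1,x_2\}$, because $W$ permutes these components transitively. Call their indices special. For a special index, $(p\xi_i)^2=qD(x_i)/B(x_i)$, so $p\xi_i$ is a unit. For the other indices, $\xi_i$ is regular.

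Let $Z$ be a prime divisor of $X'$ over this component, and let $o\geq0$ be the order of $e$ along $Z$. We have $x\xi_i=(v/e)\,p\xi_i$. If $o=0$, all the factors in \eqref{eq:product} are regular along $Z$, so all have order $0$. If $o>0$, then $v$ has order $0$, because $e=e_0(0)\neq0$ on $\{v=0\}$. The two special factors then have order $-o$, and \eqref{eq:product} shows that the others have order $0$. In both cases $g_f$ has order $-o\,(f(wx_1)+f(wx_2))=0$ for some $w\in W$. This proves the claim.

The winding number of $g_f$ restricts to an element of $\Hom(N,\Z)\subset M$. On $F$ it is the class of
\[
\frac1{2\pi i}\sum_j f(x_j)\,d\log(x-x_j),
\]
which has residue $2f(x_j)$ at $x_j$. This assignment is additive, equivariant and injective. Since $V$ is spanned by its integer valued elements, the same formula defines an embedding $V\hookrightarrow M$.
\end{proof}

\section{The combinatorial type depends only on the ramification}\label{s:type}

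The \emph{ramification type} of an admissible function is the list of the multisets of its ramification indices over $s_1,\ldots,s_\ell$ and $\infty$.

\begin{proposition}\label{prop:type}
The combinatorial type of $C(\psi)$ depends only on the ramification type of $\psi$.
\end{proposition}

\begin{proof}
Write the general plane as $y=\alpha u+\beta v+\gamma$, with coordinates $(u,v)$. The torus $\{uv\neq0\}$ also has coordinates $(x,v)$, so $\Sigma=\PP^1_x\times\PP^1_v$ is a second toric compactification of it. Let $\partial$ be the union of the four boundary curves of $\Sigma$, and let $Z_j\subset\Sigma$ be the strict transform of the $j$-th component of $C(\psi)$.

The surfaces $\Sigma$ and $\PP^2$ are related by a sequence of toric blow-ups and blow-downs which does not depend on $\psi$. So the combinatorial type of $\partial\cup\bigcup_jZ_j$, with the components of $\partial$ labeled, determines that of $\ov{C(\psi)}\cup\{uv=0\}\cup L_\infty$, and hence that of $C(\psi)$. The bidegree of $Z_j$ can be read from its intersections with $\partial$. It therefore suffices to describe the singular points of $\partial\cup\bigcup_jZ_j$.

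Abbreviate $B_j=B_{s_j}$ and $c_j=c_{s_j}$ for $1\leq j\leq\ell$. On the surface $q=s_jp^2$ we have $e^2B_j=1$, so $\partial_y(q-s_jp^2)=2eB_j$ does not vanish. By Bertini's theorem, each component of $C(\psi)$ is smooth. At a common point of two components, $p=0$ and $e\neq0$, so $u=0$. Thus there are no singular points in the torus.

Put $\eta=v^2y=\beta v^3+\gamma v^2+\alpha xv$, so that $e=e_0+D\eta$. By \eqref{eq:quad} and \eqref{eq:key}, $Z_j$ is defined by
\[
g_j=x^2c_j+2e_0B_j\eta+DB_j\eta^2=\frac{e^2B_j-1}{D}.
\]
We go through the points of $\partial$.

\smallskip
(a) \emph{$v=0$ and $x\in\C^*$.} Here $g_j=x^2c_j$, and $\deg c_j=2m$. At a root of $c_j$ we have $e_0^2B_j=1$, so $\partial c_j/\partial\kappa=2e_0B_j\neq0$. Hence the roots of $c_j$ are simple and nonzero for general $\kappa$. Since $c_i-c_j=(s_j-s_i)e_0^2$, different $c_j$ have no common root. Each $Z_j$ thus crosses $v=0$ transversally at $2m$ points, which lie on no other $Z_i$.

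\smallskip
(b) \emph{$x=v=0$.} The initial form of $g_j$ is $c_j(0)x^2+2e_0(0)B(0)(\gamma v^2+\alpha xv)$, and the numbers $c_j(0)$ are distinct and nonzero. For general $\alpha,\gamma$, we get an ordinary point of multiplicity $2\ell+2$, with two branches from each $Z_j$ and two from $\partial$.

\smallskip
(c) \emph{$x=0$ and $v\in\C^*$.} Here $g_j=B(0)\,\eta\,(2e_0(0)+D(0)\eta)$, with $\eta=\beta v^3+\gamma v^2$. For general $\beta,\gamma$, this has four nonzero roots, all simple and independent of $j$. At each of them every $Z_j$ is transversal to $x=0$. Two of the $Z_j$ have intersection number $2$ there, because $g_i-g_j=(s_j-s_i)x^2e^2$.

\smallskip
(d) \emph{$v=\infty$ and $x\in\C$.} We use local coordinates $x$ and $\zeta=\eta^{-1/3}$, in which $\partial=\{\zeta=0\}$. The equation of $Z_j$ becomes
\[
DB_j+2e_0B_j\zeta^3+x^2c_j\zeta^6=0,
\]
so $Z_j$ meets $\zeta=0$ at the roots of $DB_j$.

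A root $a$ of $B_j$ of multiplicity $\nu$ lies only on $Z_j$. The local equation $B_j=e^{-2}$ reads $(x-a)^\nu=\zeta^6\cdot(\text{unit})$. Absorbing the unit into $\zeta$, we see that the germ of $\partial\cup Z_j$ depends only on $\nu$.

A root $a$ of $D$ of multiplicity $\nu\in\{1,2\}$ lies on every $Z_j$. The local equation is
\[
\zeta^3=\frac{D}{\varepsilon_j-e_0},
\]
where $\varepsilon_j$ is the branch of $B_j^{-1/2}$ with $\varepsilon_j(a)=-e_0(a)$. The right side vanishes to order $\nu$ at $a$. For $i\neq j$, the function $\varepsilon_i-\varepsilon_j$ has order $\nu$, so the difference of the two right sides has order $2\nu$. Hence each $Z_j$ has a single branch, of type $\zeta^3=(x-a)^\nu$. It meets $\partial$ with multiplicity $\nu$, and each other $Z_i$ with multiplicity $6\nu$.

\smallskip
(e) \emph{$x=\infty$.} For large $|x|$, the equation $g_j=0$ says that $\eta$ equals one of the functions
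\[
\eta_j^\pm(x)=\frac{-e_0\pm B_j^{-1/2}}{D}.
\]
They are meromorphic at $\infty$ because $m$ is even, and they have a double pole because $\deg e_0=m$. The leading coefficients of the $B_j$ are distinct, so the difference of any two of these $2\ell$ functions is $x^{2-3m/2}$ times a unit. In the coordinates $x'=1/x$ and $v'=1/v$, the equation $\eta=\eta_j^\pm$ becomes
\[
\beta x'^2+\gamma x'^2v'+\alpha x'v'^2=(x'^2\eta_j^\pm)\,v'^3,
\]
where $x'^2\eta_j^\pm$ is a unit. All three roots $v'$ tend to $0$ with $x'$, so the only point to consider is $x'=v'=0$. There each $Z_j$ has two branches, both ordinary cusps. Each branch meets $x'=0$ with multiplicity $3$ and $v'=0$ with multiplicity $2$. The equations of any two of the $2\ell$ branches differ by $x'^{3m/2}v'^3$ times a unit, so their intersection number is $9m/2+6$.

\smallskip
The data in (a)--(e) involve only $m$, $\ell$ and the multiplicities of the roots of $D$ and of the $B_j$. These are determined by the ramification type.
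\end{proof}

\section{Zariski pairs}\label{s:examples}

\subsection{Towers of double covers}
Let $\psi_1$ be the composition of $x\mapsto x^3$ with a M\"obius transformation, chosen so that the two critical values $s_1,s_2$ are finite. It has three simple poles. For $j\geq2$, define inductively $\psi_j=\psi_{j-1}\circ\sigma_j$, where $\sigma_j\colon\PP^1\to\PP^1$ is a double cover branched over
\begin{itemize}
\item a simple pole of $\psi_{j-1}$, and
\item a point whose image $s_{j+1}$ under $\psi_{j-1}$ is finite and is not a critical value of $\psi_{j-1}$.
\end{itemize}
Each $\psi_j$ has at least three simple poles, so the process can be continued. Let $b_j$ be the critical point of $\sigma_j$ over the chosen pole. It is a double pole of $\psi_j$.

The function $\psi_j$ has degree $3\cdot2^{j-1}$, and its finite critical values are $s_1,\ldots,s_{j+1}$. Its poles have order at most $2$, and it satisfies conditions (3) and (4) of Definition~\ref{dfn:admissible}. Let $\Omega_j$ be a general fiber of $\psi_j$, and let $W_j$ be the monodromy group. We call two distinct points of $\Omega_j$ \emph{siblings} if they have the same image under $\sigma_j$.

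\begin{lemma}\label{lem:wreath}
For $j\geq2$, $W_j$ is the permutational wreath product $(\Z/2)\wr W_{j-1}$. The derived length of $W_j$ is $j$.
\end{lemma}

\begin{proof}
The group $W_j$ is contained in this wreath product and maps onto $W_{j-1}$. The local monodromy at $s_{j+1}$ is the transposition of one pair of siblings. Its conjugates are the transpositions of all such pairs, which proves the first assertion.

Hence $W_j=(\Z/2)\wr\cdots\wr(\Z/2)\wr(\Z/3)$, with $j$ factors. For any solvable group $Q$ and any $a\geq2$, the commutator subgroup of $Q\wr(\Z/a)$ lies in $Q^a$ and projects onto the first factor. So the derived length of $Q\wr(\Z/a)$ exceeds that of $Q$ by one. The second assertion follows from the associativity of the wreath product.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $2\leq k\leq d$, choose a point $a_k$ which is mapped to $b_k$ by $\sigma_{k+1}\circ\cdots\circ\sigma_d$ (so $a_d=b_d$). This composition is unramified at $a_k$, and $a_k$ is a double pole of $\psi_d$. Let $\tau_k$ be a M\"obius transformation sending $0$ to $a_k$ and $\infty$ to a general point. Then $\psi_d\circ\tau_k$ is admissible, with $\ell=d+1$. We define
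\[
C_k=C(\psi_d\circ\tau_k).
\]
All these functions have the same ramification type, so part (1) follows from Proposition~\ref{prop:type}. They also have the same critical values, so $h$ and $H$ do not depend on $k$.

We now compute $V$ for $C_k$, identifying $\Omega$ with $\Omega_d$ and $W$ with $W_d$. The points $x_1,x_2$ lie over two siblings of $\Omega_k$. By Lemma~\ref{lem:wreath}, the kernel of $W_d\to W_k$ is a direct product indexed by $\Omega_k$, each factor of which is transitive on the corresponding fiber of $\Omega_d\to\Omega_k$. Also, $W_k$ is transitive on pairs of siblings. So the orbit of $\{x_1,x_2\}$ consists of all pairs which lie over a pair of siblings of $\Omega_k$. It follows that
\[
V=\{f\colon\Omega_k\to\C\mid f\text{ takes opposite values on siblings}\}.
\]
This is the signed permutation representation of $W_k=(\Z/2)\wr W_{k-1}$. It is faithful. It is also irreducible, because the sign changes act by distinct characters on the coordinate lines and $W_{k-1}$ permutes these lines transitively.

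Since $W_k^{(n)}$ is normal in $W_k$, its invariants form a subrepresentation. So $V^{W^{(n)}}\neq0$ if and only if $W_k^{(n)}$ is trivial, which by Lemma~\ref{lem:wreath} means $n\geq k$. By Theorem~\ref{thm:M}, the level is $k$. Part (2) now follows from Proposition~\ref{prop:drop} and \eqref{eq:mu}.

For $k<k'$, both quotients $\Gamma_{k-1}$ are isomorphic to $H/H^{(k)}$. The group of $C_k$ has $\delta_k(G,\varphi)=0$ for every epimorphism $\varphi$ onto $\Z$, while $\delta_k(C_{k'})>0$. So the two groups are not isomorphic, which proves part (3).
\end{proof}

\begin{remk}
By \eqref{eq:H1}, the modules $H_1(G_r^{(n+1)};\Q)$ of $C_k$ and $C_{k'}$ are isomorphic for $n\leq k-2$ and $k<k'$. In particular, all the curves $C_2,\ldots,C_d$ have the same multivariable Alexander module $H_1(G^{(1)};\Q)$.
\end{remk}

\subsection{Pencils of sextics}
Let $f$ be a ternary sextic form defining a curve whose singularities are six ordinary cusps. Such a curve is irreducible. The space $H^1(\{f=1\};\C)$ has dimension $2$ if the cusps lie on a conic, and it vanishes otherwise \cite{Zariski,Libgober}. Both cases occur (see \cite{Artal}).

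\begin{proof}[Proof of Theorem~\ref{thm:one}]
Let $g$ be a general sextic form, and take $\Phi=(f,g)$ and $h=pq(p-q)$, so that $\mu=4$. Conditions (P1) and (P4) are clear. Condition (P2) holds at any nonzero vector over one of the $36$ base points of the pencil spanned by $f$ and $g$. A general fiber of $\Phi$ is an unramified cyclic cover of degree $6$ of a smooth member of the pencil minus the base points. It is totally ramified at those points, so (P3) holds.

The members $g=0$ and $f=g$ are smooth. By the same description, $\Phi$ is a locally trivial fibration near every nonzero point of the lines $q=0$ and $p=q$. Lift meridians of these two lines to $X$ by the section used in Lemma~\ref{lem:split}. The lifts are meridians of the surfaces $g=0$ and $f=g$, and they commute with $N$ by local triviality.

Let $R$ be the normal closure of these two meridians in $H$. Then $R$ centralizes $N$, so it is normal in $G=N\rtimes H$, and
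\[
\pi_1(\C^3\setminus\{f=0\})=G/R=N\rtimes\Z,
\]
where the projection to $\Z$ is induced by $f$. The Milnor fibration of $f$ now gives $N\cong\pi_1(\{f=1\})$. Hence $M\cong H^1(\{f=1\};\C)$, and $H$ acts on $M$ through the abelian group $H/R$. The level is therefore $1$ if the cusps lie on a conic, and $\infty$ if they do not.

Let $C$ and $C'$ be the general plane sections in these two cases. A general affine plane in $\C^3$ projects isomorphically onto the complement of a general line in $\PP^2$. So each curve is the affine part of $\{fg(f-g)=0\}$ for a transversal line at infinity. It consists of a six-cuspidal sextic and two smooth sextics, which meet in $36$ ordinary triple points. Thus $C$ and $C'$ have the same combinatorial type. Proposition~\ref{prop:drop} gives their degrees, and shows as before that their groups are not isomorphic.
\end{proof}

Corollary~\ref{cor:main} follows from Theorem~\ref{thm:one} for $k=1$, and from the pair $(C_k,C_{k+1})$ of Theorem~\ref{thm:main}, with $d=k+1$, for $k\geq2$.

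\begin{thebibliography}{99}

\bibitem{Artal} E. Artal Bartolo, \emph{Sur les couples de Zariski}, J. Algebraic Geom. \textbf{3} (1994), 223--247.

\bibitem{ACT} E. Artal Bartolo, J. I. Cogolludo and H. Tokunaga, \emph{A survey on Zariski pairs}, Adv. Stud. Pure Math. \textbf{50} (2008), 1--100.

\bibitem{Cochran} T. Cochran, \emph{Noncommutative knot theory}, Algebr. Geom. Topol. \textbf{4} (2004), 347--398.

\bibitem{Deligne} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem{EM} E. Elduque and L. Maxim, \emph{Higher order degrees of affine plane curve complements}, Indiana Univ. Math. J. \textbf{70} (2021).

\bibitem{FLM} S. Friedl, C. Leidy and L. Maxim, \emph{$L^2$-Betti numbers of plane algebraic curves}, Michigan Math. J. \textbf{58} (2009), 411--421.

\bibitem{HL} H. Hamm and L\^e D. T., \emph{Un th\'eor\`eme de Zariski du type de Lefschetz}, Ann. Sci. \'Ecole Norm. Sup. \textbf{6} (1973).

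\bibitem{Harvey} S. Harvey, \emph{Higher-order polynomial invariants of $3$-manifolds giving lower bounds for the Thurston norm}, Topology \textbf{44} (2005), 895--945.

\bibitem{LM} C. Leidy and L. Maxim, \emph{Higher-order Alexander invariants of plane algebraic curves}, Int. Math. Res. Not. (2006), Art. ID 12976.

\bibitem{LMsurvey} C. Leidy and L. Maxim, \emph{Obstructions on fundamental groups of plane curve complements}, Contemp. Math. \textbf{459} (2008), 117--130.

\bibitem{Libgober} A. Libgober, \emph{Alexander polynomial of plane algebraic curves and cyclic multiple planes}, Duke Math. J. \textbf{49} (1982), 833--851.

\bibitem{Luck} W. L\"uck, \emph{$L^2$-invariants: theory and applications to geometry and $K$-theory}, Springer, 2002.

\bibitem{Nori} M. Nori, \emph{Zariski's conjecture and related problems}, Ann. Sci. \'Ecole Norm. Sup. \textbf{16} (1983), 305--344.

\bibitem{Zariski} O. Zariski, \emph{On the problem of existence of algebraic functions of two variables possessing a given branch curve}, Amer. J. Math. \textbf{51} (1929), 305--328.

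\end{thebibliography}

\end{document}
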